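# Optimal Age of Linear Codes over Erasure Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known optimality results for the age of information over an erasure channel without feedback compare block schemes, which encode one update at a time. We ask what age can be reached when every transmitted symbol may be an arbitrary linear combination of all the updates generated so far. We prove that, for every update length, erasure probability and finite field, no such scheme has a smaller average age than a maximum distance separable (MDS) block code of the best fixed length. This bound is the exact optimum if and only if the field carries an MDS code of an optimal length. Memory, interleaving and variable blocklengths then bring no gain at all. Over every other field, including the binary one, random block codes are within a constant number of channel uses of the optimum as the updates become long.

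## I. Introduction

A monitor whose freshest update at time $t$ was generated at time $u(t)$ has *age* $\Delta(t)=t-u(t)$. The time average of $\Delta(t)$, studied by Kaul et al. in [1], is the standard measure of timeliness in status-update systems.

Parag et al. in [2] and Yates et al. in [3] compute the average age of particular coding schemes over the erasure channel. Najm, Telatar and Nasser in [4] ask for the *best* scheme when there is no feedback. They answer this when an update fits in one channel symbol. For updates of $k>1$ symbols they turn to linear codes, and restrict attention to schemes that encode each chosen update separately into a block of a fixed length. In that class MDS codes are optimal, and random codes approach them over large fields.

This restriction excludes convolutional and streaming codes, interleaving, and time-varying blocklengths. In neighboring problems such freedom matters. Feng and Yang in [5] and Chen and Saeedi Bidokhti in [6] lower the age in broadcast channels with feedback by mixing updates. Wegener and Jorswieck in [7] consider open-loop transmission with a finite menu of block codes, decoded at the end of the block, and show that a constant blocklength can be strictly suboptimal. In the opposite direction, Leong and Ho in [8] prove the asymptotic optimality of unmixed codes for streaming with deadlines under certain worst-case erasure models. Luby et al. in [9] prove that a fixed cutoff is the best restart rule for a Las Vegas algorithm. Neither of these two results concerns age.

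In this paper we keep linearity and remove every other restriction on the encoder. We distinguish two cases:

- **Case 1:** An MDS code of an optimal length exists. This always holds for $q\ge 4k/(1-\epsilon)$, where $q$ is the field size and $\epsilon$ the erasure probability. We determine the optimal age exactly.
- **Case 2:** No such code exists. We show that the optimal age is strictly larger than the formula of Case 1, and that the excess stays bounded as $k\to\infty$.

The converse is an induction on the number of updates. We delete the newest update and turn the channel uses that it does not need into a shorter, random code for the older updates. A potential function shows that this never increases the cost. The potential depends on the mean age, which is also the state variable in [7]. The main counting step uses Lubell's random chain [10], and our spare channel uses are a form of Tutte's externally active elements [11].

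Section II describes the model. Section III proves the converse and settles Case 1. Section IV treats small alphabets.

## II. Preliminaries

We use the model of [4, Section IV]. We write $[n]=\{1,\dots,n\}$ and $\mathbb E[X;A]=\mathbb E[X\mathbb 1_A]$.

- *The channel:* One symbol of $\mathbb F_q$ is sent at each time $i=1,2,\dots$ It is erased with probability $\epsilon\in(0,1)$, independently of everything else, and otherwise arrives at once. There is no feedback. We set $p=1-\epsilon$.
- *The source:* At each time $m=1,2,\dots$ a message $U_m\in\mathbb F_q^k$ is generated. The messages are i.i.d. with full support. An offset between the two clocks would only add the same constant to all the ages below.
- *The encoder and decoder:* The decoder makes no errors. At time $t$ it holds the freshest message that the received symbols determine. If this is $U_{m_t}$, then $\Delta(t)=t-m_t$, with $m_t=0$ when there is no such message.

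**Definition 1.** A *causal linear scheme* $\mathcal C$ sends $X_i=\sum_{m\le i}\mathbf g_{i,m}^{T}U_m$ at time $i$. The vectors $\mathbf g_{i,m}\in\mathbb F_q^k$ are arbitrary and known to the receiver. They may be random, independently of the source and the channel.

We view each $X_i$ as a linear form in the messages. A message is then decodable exactly when the span of the received forms contains every linear form in that message.

**Definition 2.** The average age of $\mathcal C$ and the optimal age of causal linear schemes are
$$\Delta_{\mathcal C}=\liminf_{T\to\infty}\frac1T\int_0^T\Delta(t)\,dt,\qquad \Delta^{cl}_\epsilon=\inf_{\mathcal C}\mathbb E\,\Delta_{\mathcal C}.$$

A *block scheme* of length $n$ encodes the current message into the next $n$ symbols, and repeats. Suppose that the numbers of channel uses needed to decode successive blocks are i.i.d. copies of $B$. By [4, Theorem 4 and Section IV-E] (see also [3]), the average age is almost surely
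$$\frac{\mathbb E\min(B,n)}{\mathbb P(B\le n)}+\frac n2-1. \tag{1}$$

For an MDS code, $B$ is the time $\tilde B$ of the $k$-th unerased symbol. Let $Y_n$ be binomial with parameters $(n,p)$, and let $G(n)=\mathbb P(Y_n\ge k)$. For $n\ge k$ define
$$\tau(n)=\mathbb E\min(\tilde B,n)=\sum_{t=0}^{n-1}(1-G(t)),\qquad v_n=\frac{\tau(n)}{G(n)},\qquad w_n=\frac n{G(n)}.$$
Wald's identity gives $p\,\tau(n)=\mathbb E\min(Y_n,k)$. Hence
$$\mathbb E[Y_n;Y_n<k]=G(n)(pv_n-k), \tag{2}$$
and in particular $v_n\ge k/p$.

**Definition 3.** Let $\Delta_n=v_n+n/2-1$ be the age of the MDS block scheme of length $n$, and let $\Delta^*=\min_{n\ge k}\Delta_n$. A length $n$ is *optimal* if $\Delta_n=\Delta^*$. These quantities do not depend on $q$.

## III. Optimal Age with Causal Linear Codes

### A. The Optimal Average Age

**Theorem 1.** Let $k\ge1$ and $0<\epsilon<1$, and let $q$ be a prime power.

1. Every causal linear scheme satisfies, almost surely,
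$$\Delta_{\mathcal C}\ \ge\ \Delta^*=\min_{n\ge k}\left\{\frac{\mathbb E\min(Y_n,k)}{(1-\epsilon)\,\mathbb P(Y_n\ge k)}+\frac n2-1\right\}.$$
2. We have $\Delta^{cl}_\epsilon=\Delta^*$ if and only if an $(n,k)$ MDS code over $\mathbb F_q$ exists for some optimal length $n$. The block scheme that uses this code is then optimal.
3. Such a code exists whenever $q\ge 4k/(1-\epsilon)$.

The proof rests on two lemmas and a finite-horizon bound. For real $y\ge0$, define
$$\bar w(y)=\min\{w_m:\ m\ge\max(y,k)\}.$$
This function is nondecreasing and satisfies $\bar w(y)\ge y$. Moreover, $\bar w(y)\le w_n$ whenever $n\ge\max(y,k)$.

**Lemma 1.** For every $n\ge k$ we have $\Delta_n-\frac12(w_n-\bar w(n))\ge\Delta^*$. Equality is possible only if $n$ is optimal.

*Proof.* See Appendix A. ∎

### B. Active and Spare Channel Uses

Fix $z_1,\dots,z_n\in\mathbb F_q^k$. Let $S\subseteq[n]$ contain each slot independently with probability $p$. Write $Y=|S|$ and $S_i=S\cap[i]$, and let $r(S)$ be the rank of $\{z_j:j\in S\}$.

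**Definition 4.** Slot $i$ is *active* if $z_i\notin\operatorname{span}\{z_j:j\in S_{i-1}\}$, and *spare* otherwise. Let $D$ be the first $i$ with $r(S_i)=k$, or $\infty$ if there is none. Let $\theta=\min(D,n)$, and let $\xi$ be the number of spare slots in $[\theta]$. The *history* $\omega$ lists the active slots and records which of them belong to $S$.

All active slots lie in $[\theta]$. Whether a slot is active depends only on the outcomes of earlier active slots. Therefore $\omega$ determines $D$, $\xi$ and the positions of the spare slots. Furthermore,
$$\text{given }\omega,\text{ the spare slots belong to }S\text{ independently with probability }p. \tag{3}$$

For a function $b\ge0$ on the subsets of $[n]$ that is nonincreasing under inclusion, put
$$\Omega=\mathbb E\sum_{i\text{ active}}b(S_{i-1}).$$
The next lemma says that successful decodings are accompanied by unfinished ones, in at least the proportion seen for an MDS code.

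**Lemma 2.** Let $n\ge k$.

(a) There is a number $\eta_n\ge0$, depending only on $n,k,q,\epsilon$, with the following property. If $c_0,c_1\ge0$ satisfy
$$\mathbb E[c_0+c_1Y;\,Y\ge k]\le(1+\eta_n)\,\mathbb E[Y;\,Y<k], \tag{4}$$
then, for all $z_1,\dots,z_n$ and all $b$ as above,
$$p\,\Omega\ge\mathbb E\big[(k+c_0+c_1Y)\,b(S_D);\,D\le n\big]. \tag{5}$$
If there is no $(n,k)$ MDS code over $\mathbb F_q$, we can take $\eta_n>0$.

(b) For all $z_1,\dots,z_n$, we have $\mathbb E[n-\xi;\,D>n]\ge(w_n-n)\,\mathbb P(D\le n)$.

*Proof.* See Appendix B. ∎

Set $\delta_n=\frac12\eta_n(v_n-k/p)$ and
$$\Lambda=1+\min_{n\ge k}\Big\{\Delta_n+\delta_n-\tfrac12\big(w_n-\bar w(n)\big)\Big\}.$$
The minimum exists because $\Delta_n\to\infty$ and $0\le w_n-\bar w(n)\le w_n-n\to0$. By construction,
$$v_n+\delta_n\ \ge\ \Lambda-\frac n2+\frac12\big(w_n-\bar w(n)\big)\qquad(n\ge k). \tag{6}$$

Lemma 1 gives $\Lambda\ge1+\Delta^*$. Suppose that no optimal length carries an MDS code. Then $k\ge2$, so $v_n>k/p$ by (2), and $\delta_n>0$ at each optimal length. In this case Lemma 1 gives $\Lambda>1+\Delta^*$.

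### C. A Finite-Horizon Bound

A *finite code* of length $T\ge0$ has $M\ge0$ messages in $\mathbb F_q^k$, with integer time stamps $1\le g_1\le\dots\le g_M$. It transmits fixed linear forms $x_1,\dots,x_T$, where $x_t$ involves only messages with stamp at most $t$. Let $m_t$ be the largest stamp of a message that is decodable after $t$ channel uses, or $0$ if there is none. Put $A_t=t+1-m_t$.

Let $\bar\nu=2(\Lambda-k/p)$. For $\nu\in[0,\bar\nu]$, define
$$V(\nu)=\Lambda-\frac\nu2\ \ge\frac kp,\qquad K(\nu)=\frac12\int_0^\nu\bar w(y)\,dy,$$
$$\Phi_\nu(\mathcal C)=\sum_{t=0}^{T-1}\Big(\mathbb EA_t+\frac12-\Lambda\Big)+V(\nu)\,\mathbb EA_T+K(\nu).$$
The sum is the excess age accumulated so far. The last two terms put a price on the age left at the end.

**Proposition 1.** For every finite code $\mathcal C$ and every $\nu\in[0,\bar\nu]$, we have $\Phi_\nu(\mathcal C)\ge0$.

*Proof.* We use induction on $M$, for all $T$ and $\nu$ at once. If $M=0$, then $A_t=t+1$. Since $K(\nu)\ge\nu^2/4$,
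$$\Phi_\nu(\mathcal C)\ge\frac{(T+1)^2-\nu(T+1)}2+\frac{\nu^2}4+\Lambda-\frac12\ge0.$$

Now let $M\ge1$ and $g=g_M$. If $g>T$, the last message is never used and can be deleted. Otherwise let $n=T-g+1$.

*1) Removing the newest message.* For $i\in[n]$, write $x_{g-1+i}=o_i+z_i$. Here $z_i\in\mathbb F_q^k$ is the part involving message $M$, and $o_i$ involves only the older messages. Let $S$ be the set of $i\in[n]$ for which $x_{g-1+i}$ is received, and apply Definition 4.

For a fixed set $S'\subseteq[n]$, suppose that the receiver has the symbols indexed by $S'$, together with those it obtained before time $g$. Let $m'$ be the largest stamp of an *older* message that it can decode, or $0$ if there is none. Put $b(S')=g-\mathbb E m'$, where the expectation is over the erasures before time $g$. Then $b$ is nonnegative and nonincreasing.

Message $M$ cannot be decoded before slot $D$, and no stamp exceeds $g$. Hence
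$$\mathbb EA_{g-1+i}\ \ge\ i+\mathbb E[b(S_i);\,D>i],\qquad 0\le i\le n. \tag{7}$$

Let $e_1<\dots<e_\xi$ be the spare slots in $[\theta]$, and let $e_0=0$. For a spare slot $i$ there is a unique expansion $z_i=\sum_ja_{ij}z_j$ over the received active slots $j<i$. Define $\hat o_i=o_i-\sum_ja_{ij}o_j$. This is a form in the older messages, and it is determined by $\omega$.

The vectors $z_j$ of the received active slots are linearly independent. Consequently, the forms in the older messages known after slot $i$ are spanned by those received before time $g$ and by the $\hat o_j$ of the received spare slots $j\le i$. In particular, $b(S_i)=b(S_{i-1})$ whenever $i$ is active.

Let $\mathcal C_\omega$ be the finite code, with the $M-1$ older messages, that transmits
$$x_1,\dots,x_{g-1},\ \hat o_{e_1},\dots,\hat o_{e_\xi}.$$
For each value of $\omega$ this is a fixed code that uses no feedback. Up to time $g-1$ its ages are those of $\mathcal C$. By (3), the mean of $A_{g-1+j}$ for this code is
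$$j+\mathbb E[b(S_{e_j})\mid\omega],\qquad 0\le j\le\xi. \tag{8}$$

*2) Comparing the two codes.* We will choose a number $\nu'=\nu'(\omega)\in[0,\bar\nu]$. Write $V=V(\nu)$ and $V'=V(\nu')$, and let $\Phi^0$ be the sum of the terms with $t\le g-2$, which the codes share. From (7),
$$\Phi_\nu(\mathcal C)\ge\Phi^0+\frac{n(n-\nu)}2+K(\nu)+\mathbb E\Big[\sum_{i\le\theta}b(S_{i-1})+V\,b(S_\theta)\mathbb 1_{\{D>n\}}\Big].$$
Since $b$ changes only at spare slots, (8) gives
$$\mathbb E\,\Phi_{\nu'}(\mathcal C_\omega)=\Phi^0+\mathbb E\Big[\frac{\xi(\xi-\nu')}2+K(\nu')+\sum_{i\le\theta\text{ spare}}b(S_{i-1})+V'\,b(S_\theta)\Big].$$
Subtracting, we get $\Phi_\nu(\mathcal C)-\mathbb E\,\Phi_{\nu'}(\mathcal C_\omega)\ge E_1+E_2/2$, where
$$E_1=\Omega-\mathbb E\big[(V'-V\mathbb 1_{\{D>n\}})\,b(S_\theta)\big],$$
$$E_2=\mathbb E\Big[(n-\xi)(n+\xi-\nu)+\int_{\nu'}^{\nu}(\bar w(y)-\xi)\,dy\Big].$$
The induction hypothesis gives $\Phi_{\nu'}(\mathcal C_\omega)\ge0$ for every $\omega$. It therefore suffices to choose $\nu'$ so that $E_1\ge0$ and $E_2\ge0$.

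*3) The case $\nu\le n$.* Take $\nu'=\nu$ if $D>n$, and $\nu'=\min(n,\bar\nu)$ if $D\le n$. If $n<k$, then $D>n$ always, and both inequalities are immediate. So assume $n\ge k$.

On $\{D\le n\}$, $V'$ equals $V_1=\max(\Lambda-n/2,\,k/p)$. Thus $E_1=\Omega-V_1\mathbb E[b(S_D);D\le n]$. By (6), $V_1\le v_n+\delta_n$. By (2), the pair $c_0=pV_1-k$, $c_1=0$ then satisfies (4). Lemma 2(a) gives $E_1\ge0$.

On $\{D>n\}$, the quantity inside $E_2$ is at least $(n-\nu)(n-\xi)$. On $\{D\le n\}$ we have $\nu\le\nu'\le n$ and $\xi\le w_n$, and $\bar w\le w_n$ on $[\nu,\nu']$. There the quantity is at least
$$(n-\nu)(n-\xi)-(n-\nu)(w_n-\xi)=-(n-\nu)(w_n-n).$$
Lemma 2(b) now gives $E_2\ge0$.

*4) The case $\nu>n$.* Put
$$H=\max(\bar w(n),\,\nu-n),\qquad\alpha=\frac{\nu-n}{2H}\in\Big(0,\frac12\Big],\qquad\nu'=\nu-2\alpha(n-\xi).$$
Clearly $\nu'\le\nu$. We have $\nu'\ge n$ because $H\ge n$, and $\nu'\ge\nu-n$ because $2\alpha\le1$. Hence $\bar w\ge H$ on $[\nu',\nu]$, and
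$$E_2\ge\mathbb E\big[(n-\xi)\big(n+\xi-\nu+2\alpha(H-\xi)\big)\big]=(1-2\alpha)\,\mathbb E[\xi(n-\xi)]\ge0.$$

For $E_1$, note that $V'=V+\alpha(n-\xi)$ and that $n-\xi=(\theta-\xi)+(n-\theta)$. There are $\theta-\xi$ active slots and $b$ is nonincreasing, so
$$\mathbb E[(\theta-\xi)\,b(S_\theta)]\le\Omega.$$
The slots after the stopping time $D$ are received with probability $p$, and at most $Y-k$ receptions occur among them. Therefore
$$\mathbb E[(n-\theta)\,b(S_\theta)]\le\frac1p\,\mathbb E[(Y-k)\,b(S_D);\,D\le n].$$
Combining these bounds,
$$pE_1\ge(1-\alpha)\,p\,\Omega-\mathbb E\big[(pV+\alpha(Y-k))\,b(S_D);\,D\le n\big].$$
If $n<k$, this is nonnegative. If $n\ge k$, it is nonnegative by (5) with
$$c_0=\frac{pV-k}{1-\alpha}\ge0,\qquad c_1=\frac{\alpha}{1-\alpha},$$
once we verify (4).

Multiply (4) by $1-\alpha\ge\frac12$, and use (2) and $\mathbb EY=np$. This shows that (4) follows from $V+\alpha w_n\le v_n+\delta_n$. Finally, by (6),
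$$V+\alpha w_n=\Lambda-\frac n2+\alpha(w_n-H)\le\Lambda-\frac n2+\frac12\big(w_n-\bar w(n)\big)\le v_n+\delta_n.$$
This completes the induction. ∎

### D. Proof of Theorem 1

Take a finite code of length $L$, and let $\Sigma_T=\sum_{t<T}(\mathbb EA_t+\frac12-\Lambda)$. Apply Proposition 1 to its first $T$ symbols with $\nu=\bar\nu$, so that $V=k/p\ge1$. With $c=V\Lambda+K(\bar\nu)$, we obtain
$$V\,\Sigma_{T+1}\ge(V-1)\,\Sigma_T-c.$$
Since $\Sigma_0=0$, induction gives $\Sigma_T\ge-c$ for all $T\le L$. Thus
$$\mathbb E\sum_{t=0}^{L-1}\Big(A_t-\frac12\Big)\ge L(\Lambda-1)-c. \tag{9}$$
Note that $A_t-\frac12$ is the integral of the age over $[t,t+1)$.

Now consider a causal linear scheme, and condition on its coefficients. Cut time into segments of $L$ slots. At each time $jL$, reveal $U_1,\dots,U_{jL}$ to the receiver. This cannot increase the age.

The receiver can subtract the revealed messages, so in each segment the scheme acts as a finite code of length $L$. The integrals of the reduced age over the segments are independent and at most $L^2$, and their means obey (9). By the strong law of large numbers, $\Delta_{\mathcal C}\ge\Lambda-1-c/L$ almost surely. Letting $L\to\infty$ gives
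$$\Delta_{\mathcal C}\ge\Lambda-1\quad\text{almost surely.}$$

Part 1 follows from $\Lambda-1\ge\Delta^*$. If an optimal length carries an MDS code, its block scheme attains $\Delta^*$ by (1). Otherwise $\Delta^{cl}_\epsilon\ge\Lambda-1>\Delta^*$. This proves Part 2.

For Part 3, take $n=\lfloor2k/p\rfloor$. Since $\mathbb E\tilde B=k/p$, Markov's inequality gives $G(n)\ge\frac12$, and so $\Delta^*+1\le3k/p$. On the other hand, $\Delta_m+1\ge k/p+m/2$ for every $m\geq k$. Hence every optimal length is at most $4k/p\le q$, and Reed–Solomon codes exist at all such lengths. ∎

**Remark 1.** Proposition 1 allows any number of messages to share a stamp. We may therefore stamp each message with the first slot in which it is available. It follows that Part 1, with time measured in channel uses, holds for a periodic source of any rate.

## IV. Optimal Age with Small Channel Alphabets

### A. Average Age of Random Codes

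The random scheme of [4] is a block scheme whose generator matrices have independent columns, uniform on $\mathbb F_q^k\setminus\{0\}$. Let $\Delta^{rand}$ be its average age at an optimal length, and put $\gamma_q=\sum_{i\ge1}(q^i-1)^{-1}$.

**Theorem 2.** For fixed $q$ and $\epsilon$, as $k\to\infty$,
$$\Delta^*\le\Delta^{cl}_\epsilon\le\Delta^{rand}\le\Delta^*+\frac{3\gamma_q}{2(1-\epsilon)}+o(1).$$

For $q=2$ we have $3\gamma_2/2<2.42$, whereas $\Delta^*$ grows linearly in $k$.

*Proof.* Only the last inequality needs proof. Let $n$ be an optimal length.

We first locate $n$. Since $p\tilde B/k\to1$ in $L^1$, lengths slightly above $k/p$ show that $\limsup p\Delta^*/k\le3/2$. As $v_n\ge k/p$, this gives $\limsup pn/k\le1$. Also, $G(n)\ge k/v_n$ is bounded away from $0$, which forces $pn/k\to1$. It follows that $p\tau(n)/k\to1$ and $pv_n/k\to1$. Hence $G(n)\to1$.

Optimality gives $v_{n+1}\ge v_n-\frac12$. We also have $\tau(n+1)=\tau(n)+1-G(n)$ and $G(n+1)=G(n)+p\,\mathbb P(Y_n=k-1)$. Therefore
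$$p\,v_n\,\mathbb P(Y_n=k-1)\le\tfrac12+1-G(n)=\tfrac12+o(1). \tag{10}$$

The random code is decoded at the time $B$ of the $(k+d)$-th unerased symbol. Here $d$ counts the linearly dependent columns received before full rank, and it is independent of the erasures. At rank $k-i$, a new column is dependent with probability at most $q^{-i}$. So $d$ is stochastically at most $d_\infty=\sum_{i\ge1}d_i$, where the $d_i$ are independent and $\mathbb P(d_i\ge j)=q^{-ij}$. We have $\mathbb Ed_\infty=\gamma_q$, and $\mathbb E\beta^{d_\infty}<\infty$ for $1\le\beta<q$.

It follows that $\mathbb E\min(B,n)\le\tau(n)+\gamma_q/p$. Next let $\beta=p(n-k+1)/(\epsilon k)$, which tends to $1$. Then
$$G(n)-\mathbb P(B\le n)=\sum_{j\ge0}\mathbb P(d>j)\,\mathbb P(Y_n=k+j)\le\mathbb P(Y_n=k-1)\sum_{j\ge0}\mathbb P(d_\infty>j)\,\beta^{j+1}.$$
The last sum tends to $\gamma_q$ by dominated convergence. By (10),
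$$v_n\big(G(n)-\mathbb P(B\le n)\big)\le\frac{\gamma_q}{2p}+o(1),$$
and in particular $\mathbb P(B\le n)\to1$. Finally, (1) gives
$$\Delta^{rand}-\Delta^*=\frac{\mathbb E\min(B,n)-\tau(n)+v_n\big(G(n)-\mathbb P(B\le n)\big)}{\mathbb P(B\le n)}\le\frac{3\gamma_q}{2p}+o(1).\qquad∎$$

### B. A Numerical Example

Take $k=3$ and $\epsilon=\frac12$, one of the settings plotted in [4].

| $n$ | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|
| $\Delta_n$ | 24.5 | 13.4 | 10.625 | 9.714 | 9.490 | 9.584 |

For $n\ge9$ we have $\Delta_n\ge5+n/2\ge9.5$, so the only optimal length is $7$. An MDS code of dimension $3$ has length at most $q+2$, and at most $q+1$ when $q$ is odd [12, Ch. 11]. Hence $\Delta^{cl}_\epsilon=1879/198$ exactly for every $q\ge7$, and $\Delta^{cl}_\epsilon>1879/198$ for every $q\le5$.

## V. Conclusion

We have found the smallest average age that a linear code can achieve over an erasure channel without feedback, for every update length and erasure probability, over every field that carries an MDS code of an optimal length. One MDS block code, used repeatedly, attains it. Over the remaining fields the optimum is strictly larger, by an amount that stays bounded as the updates grow.

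Our converse does not cover nonlinear encoders, nor encoders that are linear only over a proper subfield. Such an encoder can give an update a fraction of a symbol, and the division into active and spare slots then fails. We conjecture that $\Delta^*$ is also the optimal age over all encoders in the limit $q\to\infty$.

## Appendix

### A. Proof of Lemma 1

The claim is trivial if $\bar w(n)=w_n$. Otherwise choose $m>n$ with $w_m=\bar w(n)<w_n$.

Let $f(t)=G(t)-G(t-1)$. It vanishes for $t<k$, and the ratio $f(t+1)/f(t)=\epsilon t/(t-k+1)$ is nonincreasing for $t\ge k$. So $f$ is unimodal, and $G(t)/t$ is its running average.

Suppose that this average strictly decreases from $t$ to $t+1$. Then $f(t+1)<G(t+1)/(t+1)$, so $f(t+1)$ lies below an earlier value of $f$. By unimodality $f(t+2)\le f(t+1)$, and the average strictly decreases again. Thus a strict decrease at some $t<m$ would give $w_m>w_{\max(t,n)}$, contrary to the choice of $m$. Hence $G(t)/t$ is nondecreasing on $[m]$.

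For $n\le t\le m$, it follows that
$$s_t:=\frac1{G(t)}\sum_{i<t}G(i)\le\frac{t-1}2.$$
Put $h_t=2(\Delta_t+1)-w_t=w_t+t-2s_t$. For $n\le t<m$, let $\varrho=w_{t+1}/w_t\le1$. Then $s_{t+1}=\frac{\varrho t}{t+1}(s_t+1)$, and
$$h_t-h_{t+1}=(1-\varrho)w_t-1-2s_t+\frac{2\varrho t}{t+1}(s_t+1)\ge(1-\varrho)(w_t-t).$$
The inequality holds because the middle expression is decreasing in $s_t$.

We have $w_t>t$ for every $t$, and $\varrho<1$ in at least one step. Hence $h_n>h_m$, that is,
$$\Delta_n-\tfrac12\big(w_n-\bar w(n)\big)>\Delta_m\ge\Delta^*.\qquad∎$$

### B. Proof of Lemma 2

*Part (a).* Both sides of (5) are linear in $b=\int_0^\infty\mathbb 1_{\{b>x\}}dx$. We may therefore assume that $b$ is the indicator of a family $\mathcal B$ that is closed under taking subsets. Define
$$\rho(S)=\#\{i\in S:\ i\text{ active},\ S_{i-1}\in\mathcal B\},\qquad\mathcal S=\{S:\ D\le n,\ S_D\in\mathcal B\}.$$
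The event that $i$ is active and $S_{i-1}\in\mathcal B$ depends only on $S_{i-1}$. Hence $p\,\Omega=\mathbb E\rho(S)$, and (5) becomes
$$\mathbb E\big[\rho(S)-(k+c_0+c_1Y)\mathbb 1_{\{S\in\mathcal S\}}\big]\ge0. \tag{11}$$

Let $S\in\mathcal S$ and $S'\subseteq S$, and let $D=D(S)$. All subsets of $S_D$ lie in $\mathcal B$, so
$$\rho(S')\ge r(S'\cap[D])\ge k-|S\setminus S'|. \tag{12}$$

We first assume (4) with $\eta_n=0$. Take a uniformly random ordering of $[n]$, and let $S^y$ consist of its first $y$ elements. We may realize $S$ as $S^Y$, with $Y$ binomial and independent of the ordering. Write $P(y)=\mathbb P(Y=y)$, and condition on the ordering.

If no $S^y$ belongs to $\mathcal S$, the conditional expectation in (11) is nonnegative. Otherwise let $y_0\ge k$ be the least $y$ with $S^y\in\mathcal S$. By (12), the integrand in (11) is at least $k-i$ when $Y=y_0-i$ with $1\le i<k$. It is at least $-(c_0+c_1Y)$ when $Y\ge y_0$, and it is nonnegative in the remaining cases. So the conditional expectation is at least $P(y_0-1)\,\psi(y_0)$, where
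$$\psi(y)=\sum_{i=1}^{k-1}(k-i)\frac{P(y-i)}{P(y-1)}-\sum_{l\ge0}\big(c_0+c_1(y+l)\big)\frac{P(y+l)}{P(y-1)}.$$

The binomial law is log-concave, so each term of the first sum is nondecreasing in $y$. The $l$-th term of the second sum equals
$$\Big(\frac{c_0}{y+l}+c_1\Big)\cdot\frac{p\,(n-y-l+1)^+}{\epsilon}\cdot\frac{P(y+l-1)}{P(y-1)},$$
which is a product of nonnegative nonincreasing functions of $y$. Thus $\psi$ is nondecreasing on $\{k,\dots,n\}$. It is strictly increasing if $(c_0,c_1)\ne(0,0)$, because of the term $l=0$. Condition (4) with $\eta_n=0$ says exactly that $\psi(k)\ge0$. This proves (11).

Now suppose that there is no $(n,k)$ MDS code over $\mathbb F_q$. Then $k\ge2$. The pairs $c_0,c_1\ge0$ with $\psi(k)=0$ form a compact segment that avoids $(0,0)$. Take such a pair, and suppose that $\mathcal S\ne\emptyset$ and that (11) is an equality.

The bounds above must then be tight for every ordering that meets $\mathcal S$. For such an ordering we must have $y_0=k$, and $S^y\in\mathcal S$ for all $y\ge k$. In particular $[n]\in\mathcal S$, so every ordering meets $\mathcal S$. Hence every $k$-subset of $[n]$ belongs to $\mathcal S$ and has rank $k$. The $z_i$ are then the columns of a generator matrix of an MDS code, which is a contradiction.

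So (11) is strict on the whole segment whenever $\mathcal S\ne\emptyset$. There are finitely many choices of $z_1,\dots,z_n$ and $\mathcal B$. By compactness, there is an $\eta_n>0$ such that (11) remains true after every pair on the segment is multiplied by $1+\eta_n$. Every pair satisfying (4) is coordinatewise at most such a multiple. This proves (a).

*Part (b).* Let $\pi=\mathbb P(D\le n)$. On $\{D>n\}$, exactly $Y-r(S)$ spare slots are received. By (3),
$$p\,\mathbb E[\xi;\,D>n]=\mathbb E[Y-r(S);\,D>n].$$
Using $\mathbb EY=np$, we get
$$p\,\mathbb E[n-\xi;\,D>n]=\mathbb E[r(S);\,D>n]+\mathbb E[Y;\,D\le n]-np\,\pi.$$

Apply (a) with $b\equiv1$, $c_1=0$ and $c_0=\mathbb E[Y;Y<k]/G(n)$. Here $p\,\Omega=\mathbb E\,r(S)$, so
$$\mathbb E[r(S);\,D>n]\ge\pi\,\mathbb E[Y;\,Y<k]/G(n).$$
Along each ordering, the event $\{D\le n\}$ is either empty or of the form $\{Y\ge y_0\}$ with $y_0\ge k$. Therefore
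$$\mathbb E[Y;\,D\le n]\ge\pi\,\mathbb E[Y;\,Y\ge k]/G(n).$$
The two lower bounds add up to $\pi\,np/G(n)=p\,\pi w_n$, which proves (b). ∎
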